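\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prof}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Short proofs of the Neumann--Steklov estimates\\ for collapsing convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acampora, Amato and Cristoforoni proved that, among collapsing convex planar
domains, the normalized ratio of the principal Neumann and Steklov eigenvalues is
largest exactly for triangular profiles, and that the rectangular profile minimizes
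it among symmetric ones. We give a short, self-contained proof of this theorem, and
of their characterization of the profiles with least Steklov eigenvalue. In a
separate last section we show that the symmetry assumption can be dropped.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, open, convex set, with area $|\Omega|$ and
perimeter $P(\Omega)$, and let $\mu_1(\Omega)$ and $\sigma_1(\Omega)$ be its first
positive Neumann and Steklov eigenvalues. Henrot and Michetti \cite{HM} studied the
quotient
\[
F(\Omega)=\frac{|\Omega|\,\mu_1(\Omega)}{P(\Omega)\,\sigma_1(\Omega)}.
\]
They conjectured that $1<F(\Omega)<2$, the two bounds being approached by thin
rectangles and by thin triangles.

For thin sets the question becomes one-dimensional. Put
\[
\prof=\{h\in L^\infty(0,1): h\ge0,\ h\not\equiv0,\ h\text{ concave}\},\qquad
\prof_1=\Bigl\{h\in\prof:\int_0^1h\,dx=1\Bigr\},
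\]
and, for $h\in\prof$,
\[
\mu_1(h)=\inf_{\substack{u\in H^1(0,1)\setminus\{0\}\\ \int_0^1uh\,dx=0}}
\frac{\int_0^1h\,(u')^2\,dx}{\int_0^1h\,u^2\,dx},
\qquad
\sigma_1(h)=\inf_{\substack{v\in H^1(0,1)\setminus\{0\}\\ \int_0^1v\,dx=0}}
\frac{\int_0^1h\,(v')^2\,dx}{\int_0^1v^2\,dx}.
\]
If the convex sets $\Omega_\eps$ arise from one set by a vertical compression of
ratio $\eps$, and their vertical section over $x\in(0,1)$ has length $\eps h(x)$ with
$h\in\prof_1$, then $F(\Omega_\eps)\to\mu_1(h)/\sigma_1(h)$ as $\eps\to0$; see
\cite{HM}. Rectangles have the profile $h\equiv1$, and triangles have the profiles
\[
T_a(x)=2\min\Bigl\{\frac xa,\frac{1-x}{1-a}\Bigr\}\quad(0<a<1),\qquad
T_0(x)=2(1-x),\qquad T_1(x)=2x.
\]

On $\prof_1$ one has the classical bounds $\mu_1(h)\ge\pi^2$ \cite{PW} and
$\sigma_1(h)\le12$ \cite{T}, and it is shown in \cite{HM} that
$\pi^2/12\le\mu_1(h)/\sigma_1(h)\le4$. Acampora, Amato and Cristoforoni \cite{AAC}
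then obtained the following three theorems. The third is their main result on the
conjecture.

\begin{teor}\label{t:min}
Every $h\in\prof_1$ satisfies $\sigma_1(h)\ge\sigma_1(T_0)=\sigma_1(T_1)$, with
equality only for $h=T_0$ and $h=T_1$.
\end{teor}

\begin{teor}\label{t:G}
There is a bijection $\G:\prof\to\prof$ such that, for all $h,k\in\prof$,
\[
\Bigl(\int_0^1h\,dx\Bigr)^2\mu_1(h)=\sigma_1(\G(h)),\qquad
\Bigl(\int_0^1\frac{dx}{\sqrt k}\Bigr)^2\sigma_1(k)=\mu_1(\G^{-1}(k)).
\]
\end{teor}

\begin{teor}\label{t:ratio}
Every $h\in\prof_1$ satisfies $\mu_1(h)\le2\sigma_1(h)$, and equality holds exactly
for the triangles $T_a$, $a\in[0,1]$. If moreover $h(x)=h(1-x)$, then
$\mu_1(h)\ge\sigma_1(h)$.
\end{teor}

Our aim is to give simpler proofs. Three ideas come from \cite{AAC}, which contains
the only earlier proofs we know: the change of variables defining $\G$, the use of
the pointwise bound $\G(h)\le2h$, and the reduction of Theorem~\ref{t:min} to
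triangles. The differences are as follows.

\begin{itemize}
\item In \cite{AAC} the bound $\G(h)\le2h$ is obtained by locating a fixed point of
the primitive of $h$ and comparing derivatives on both sides of it, and the equality
case needs a second fixed point analysis. Here the bound follows by using twice that
$h$ lies above an inscribed triangle, and the equality case by comparing maxima.

\item The lower bound in Theorem~\ref{t:ratio} rests in \cite{AAC} on a dual,
Hardy-type characterization of $\sigma_1$. Here it is Chebyshev's integral inequality.

\item Theorem~\ref{t:min} is proved in \cite{AAC} through compactness, continuity of
$\sigma_1$ and a classification of extreme points, followed by either the study of an
equation in Bessel functions or a new rearrangement. Here we cut the test function at
the vertex of the triangle and apply the triangle inequality in $L^2$.
\end{itemize}

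Section~\ref{s:tools} contains the one preliminary lemma we need.
Theorem~\ref{t:min} is proved in Section~\ref{s:min}. Theorems~\ref{t:G} and
\ref{t:ratio} are proved in Section~\ref{s:ratio}, independently of
Section~\ref{s:min}. No result of \cite{AAC} or \cite{HM} is used in the proofs.

Section~\ref{s:general} is a supplement, on which the preceding proofs do not depend.
It settles the non-symmetric case, left open in \cite{AAC}; that $h\equiv1$ is a local
minimizer of the ratio was shown in \cite{HM}.

\begin{teor}\label{t:general}
Every $h\in\prof_1$ satisfies $\mu_1(h)\ge\sigma_1(h)$, with equality only for
$h\equiv1$.
\end{teor}

To our knowledge this statement is new. We make no claim about the conjecture for
domains that do not collapse.

\section{Notation and tools}\label{s:tools}

Integrals without limits are taken over $(0,1)$. Each $h\in\prof$ is extended
continuously to $[0,1]$. By concavity, $h$ lies above its inscribed triangles:
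\begin{equation}\label{e:tent}
h(y)\ge\tfrac12\,h(x)\,T_x(y)\qquad\text{for all }x,y\in[0,1].
\end{equation}
Taking $x=1/2$ gives $h(y)\ge c\,y(1-y)$ for some $c=c(h)>0$. Taking for $x$ a
maximum point and integrating in $y$ gives
\begin{equation}\label{e:max}
\max h\le2\quad\text{for }h\in\prof_1,\quad\text{with equality only if $h$ is one of
the }T_a.
\end{equation}

Let $\Gamma(x,y)=\min\{x,y\}-xy$ be the Dirichlet Green function of $-d^2/dx^2$ on
$(0,1)$. If $v$ is absolutely continuous on $[0,1]$, then writing
$v(t)=v(0)+\int_0^tv'$ and using Fubini's theorem we get Hoeffding's identity
(see \cite{SW})
\begin{equation}\label{e:var}
\Var(v):=\int v^2-\Bigl(\int v\Bigr)^2=\iint\Gamma(x,y)\,v'(x)\,v'(y)\,dx\,dy.
\end{equation}
The next lemma is standard; an integral operator is used for the same purpose in
\cite{T,HM}. We include the proof because $h$ may vanish at the endpoints.

\begin{lemma}\label{l:eig}
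Let $h\in\prof$. Then $\sigma_1(h)>0$, and every absolutely continuous $v$ satisfies
\begin{equation}\label{e:poinc}
\sigma_1(h)\Var(v)\le\int h\,(v')^2.
\end{equation}
Equality holds if and only if
\begin{equation}\label{e:EL}
h(x)\,v'(x)=\sigma_1(h)\int\Gamma(x,y)\,v'(y)\,dy\qquad\text{for a.e. }x.
\end{equation}
This equation has a Lipschitz solution with $v'>0$ a.e.\ and $\int v=0$, which we call
an \emph{increasing eigenfunction} of $h$.
\end{lemma}

\begin{proof}
Since $\Gamma(x,y)\le\min\{x(1-x),y(1-y)\}$, the kernel
$A(x,y)=\Gamma(x,y)/\sqrt{h(x)h(y)}$ satisfies $0<A\le1/c$ on $(0,1)^2$. It defines a
compact self-adjoint operator on $L^2(0,1)$, with largest eigenvalue $\rho>0$. If
$f=\sqrt h\,v'\in L^2$, then \eqref{e:var} gives
\[
\Var(v)=\langle Af,f\rangle\le\rho\int h\,(v')^2,
\]
with equality if and only if $Af=\rho f$. As the kernel is positive,
$\langle A|f|,|f|\rangle\ge\langle Af,f\rangle$, so $\rho$ has an eigenfunction
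$f\ge0$. Then $f=Af/\rho$ is positive and bounded, and
\[
\frac{f(x)}{\sqrt{h(x)}}
=\frac1{\rho}\int\frac{\Gamma(x,y)}{h(x)}\,\frac{f(y)}{\sqrt{h(y)}}\,dy
\le\frac1{\rho c}\int\frac f{\sqrt h}<\infty .
\]
So the primitive of $f/\sqrt h$ with zero mean is Lipschitz and attains equality.
Hence $\sigma_1(h)=1/\rho$, and all the claims follow.
\end{proof}

\section{Minimization of the Steklov eigenvalue}\label{s:min}

By reflection, $\sigma_1(T_0)=\sigma_1(T_1)$; call this number $\sigma_*$.

\begin{prop}\label{p:cut}
Let $0<a<1$, and let $v$ be Lipschitz with $v'>0$ a.e. Then
\[
\sigma_*\Var(v)<\int T_a\,(v')^2.
\]
\end{prop}

\begin{proof}
Let $v_1(x)=v(\min\{x,a\})$ and $v_0(x)=v(\max\{x,a\})$, so that $v=v_1+v_0-v(a)$.
The quantity $\sqrt{\Var}$ is the $L^2$ norm modulo constants. The triangle inequality
for $v_1+v_0$ is strict, because $v_1'$ and $v_0'$ are non-zero and live on disjoint
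intervals. Apply \eqref{e:poinc} to $v_1$ with weight $T_1$ and to $v_0$ with weight
$T_0$. Since $T_1=aT_a$ on $(0,a)$ and $T_0=(1-a)T_a$ on $(a,1)$, we obtain
\[
\sqrt{\sigma_*\Var(v)}
<\Bigl(a\int_0^aT_a(v')^2\Bigr)^{1/2}+\Bigl((1-a)\int_a^1T_a(v')^2\Bigr)^{1/2}
\le\Bigl(\int T_a(v')^2\Bigr)^{1/2},
\]
where the last step is the Cauchy--Schwarz inequality in $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
We use the classical fact that a concave function is an average of triangles
\cite{BP}. Indeed, $-h''$ is a non-negative measure, and Green's formula on
$[\eps,1-\eps]$ gives, by monotone convergence as $\eps\to0$,
\[
h(x)=h(0)(1-x)+h(1)\,x+\int\Gamma(x,a)\,(-h'')(da).
\]
As $\Gamma(x,a)=\frac12a(1-a)T_a(x)$, this reads $h=\int_{[0,1]}T_a\,d\nu(a)$ with
$\nu\ge0$. Integration in $x$ shows that $\nu$ has mass $1$.

Let $v$ be an increasing eigenfunction of $h$. By Proposition~\ref{p:cut} for
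$0<a<1$, and by \eqref{e:poinc} for $a\in\{0,1\}$,
\[
\sigma_1(h)\Var(v)=\int_{[0,1]}\Bigl(\int T_a\,(v')^2\,dx\Bigr)d\nu(a)
\ge\sigma_*\Var(v).
\]
If equality holds, then $\nu$ is concentrated on $\{0,1\}$. If it charged both points,
$v$ would solve \eqref{e:EL} for both $T_0$ and $T_1$. This would give $T_0v'=T_1v'$
a.e., contradicting $v'>0$. So $h=T_0$ or $h=T_1$.
\end{proof}

\section{The ratio $\mu/\sigma$}\label{s:ratio}

For $h\in\prof$ we set, as in \cite{AAC},
\[
\alpha=\int h,\qquad H(x)=\frac1\alpha\int_0^xh,\qquad \G(h)=h^2\circ H^{-1}.
\]
Both $H$ and $H^{-1}$ are increasing, absolutely continuous bijections of $[0,1]$.

\begin{proof}[Proof of Theorem \ref{t:G}]
Let $g=\G(h)$. Then $g'\circ H=2\alpha h'$ is non-increasing, so $g\in\prof$. For
$u=v\circ H$, the substitution $y=H(x)$ gives
\[
\int hu=\alpha\int v,\qquad\int hu^2=\alpha\int v^2,\qquad
\int h\,(u')^2=\frac1\alpha\int g\,(v')^2.
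\]
By Lemma~\ref{l:eig} we get $\alpha^2\mu_1(h)=\sigma_1(g)$, and the infimum defining
$\mu_1(h)$ is attained at $v\circ H$ for any increasing eigenfunction $v$ of $g$.

Given $k\in\prof$, put $\beta=\int k^{-1/2}<\infty$ and
$K(y)=\beta^{-1}\int_0^yk^{-1/2}$. If $\G(h)=k$, then $(H^{-1})'=\alpha k^{-1/2}$,
which forces $\alpha=1/\beta$, $H^{-1}=K$ and $h=\sqrt{k\circ K^{-1}}$. Conversely,
this $h$ lies in $\prof$ because $h'\circ K=\beta k'/2$, and
$\int_0^{K(y)}h=y/\beta$ shows that $H^{-1}=K$ and $\G(h)=k$. So $\G$ is a bijection,
and the second identity follows from the first.
\end{proof}

\begin{prop}\label{p:point}
If $h\in\prof_1$, then $\G(h)\le2h$. The identity $\G(h)=2h$ holds exactly for the
triangles $T_a$.
\end{prop}

\begin{proof}
Let $0<x<1$. Integrating \eqref{e:tent} over $(0,x)$ and over $(x,1)$ gives
\[
H(x)\ge\tfrac12\,x\,h(x),\qquad 1-H(x)\ge\tfrac12\,(1-x)\,h(x).
\]
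Now use \eqref{e:tent} again, at $y=H(x)$:
\[
h(H(x))\ge h(x)\min\Bigl\{\frac{H(x)}x,\frac{1-H(x)}{1-x}\Bigr\}\ge\tfrac12\,h(x)^2.
\]
This is $\G(h)\le2h$. If $\G(h)=2h$, then $(\max h)^2=2\max h$, so $h$ is a triangle by
\eqref{e:max}. Conversely, let $h=T_a$. On $(0,a)$ we have $H(x)=x^2/a<a$, so
$2h(H(x))=4x^2/a^2=h(x)^2$, and the computation on $(a,1)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ratio}]
Let $g=\G(h)$, so that $\mu_1(h)=\sigma_1(g)$.

\emph{Upper bound.} Let $v$ be an increasing eigenfunction of $h$. By \eqref{e:poinc}
and Proposition~\ref{p:point},
\[
\mu_1(h)\Var(v)\le\int g\,(v')^2\le2\int h\,(v')^2=2\sigma_1(h)\Var(v).
\]
Since $v'>0$, equality forces $g=2h$, and $g=2h$ clearly gives
$\sigma_1(g)=2\sigma_1(h)$. By Proposition~\ref{p:point}, equality therefore holds
exactly for the triangles.

\emph{Lower bound.} If $h$ is symmetric, so is $g$. Let $v$ now be an increasing
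eigenfunction of $g$. By \eqref{e:EL}, $v(y)-v(1-y)$ is another one, so we may take
$v$ odd about $1/2$. Then $u=v\circ H$ attains $\mu_1(h)$, is increasing, and is odd
about $1/2$; in particular $\int u=0$. As $|x-1/2|$ grows, $u^2$ increases and $h$
does not increase. This gives Chebyshev's inequality
\[
\int hu^2-\int u^2
=\frac12\iint\bigl(h(x)-h(y)\bigr)\bigl(u(x)^2-u(y)^2\bigr)\,dx\,dy\le0,
\]
and hence
\[
\sigma_1(h)\le\frac{\int h\,(u')^2}{\int u^2}\le\frac{\int h\,(u')^2}{\int hu^2}
=\mu_1(h).\qedhere
\]
\end{proof}

\section{The lower bound without symmetry}\label{s:general}

To prove Theorem~\ref{t:general} we deform the weight in the denominator of the
Rayleigh quotient from $1$ to $h$, through the normalized powers of $h$. The next
proposition takes the place of Chebyshev's inequality. Its first step is an identity
of Rellich--Pohozaev type.

\begin{prop}\label{p:cov}
Let $k\in\prof$ be non-constant, and let $v$ be an increasing eigenfunction of $k$.
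Then
\[
\int v^2\log k<\int v^2\int\log k.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an identity.} Write $\sigma=\sigma_1(k)$, $w=kv'$ and $\xi=\log k$. By
\eqref{e:EL},
\[
w(0)=w(1)=0,\qquad w'=-\sigma v,\qquad -w''=\sigma v'=\sigma w/k.
\]
So $w$ is positive and concave, and $w''$ is bounded. The function $\xi$ is
integrable, and the concavity of $k$ gives
\[
-\frac1{1-x}\le\xi'\le\frac1x,\qquad -\xi''\ge(\xi')^2\quad\text{as measures}.
\]
Together with $w=O(x(1-x))$, these bounds make the integrals below converge and the
boundary terms at $0$ and $1$ vanish. With $\bar\xi=\int\xi$, set
\begin{equation}\label{e:phi}
\phi(x)=\int_0^x(\bar\xi-\xi)
=(1-x)\int_0^xy\,\xi'(y)\,dy+x\int_x^1(1-y)\,\xi'(y)\,dy.
\end{equation}
Then $\phi(0)=\phi(1)=0$ and $\phi''=-\xi'$. The bounded function
$S=(w')^2+\sigma w^2/k$ satisfies $S'=\xi'ww''$ and $2(w')^2=S+(ww')'$. Multiplying the
last identity by $\phi'$ and integrating by parts, we find
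\begin{equation}\label{e:J}
J:=2\sigma^2\int v^2(\bar\xi-\xi)=\int\xi'\phi\,w\,(-w'')+\int\xi'ww'.
\end{equation}
We must show that $J>0$. If $k$ is monotone, then $\xi'\phi\ge0$ by \eqref{e:phi}, and
\[
J\ge\int\xi'ww'=\frac12\int w^2\,d(-\xi')\ge\frac12\int(\xi'w)^2>0.
\]

\emph{Step 2: splitting at the maximum.} Suppose $k$ is not monotone, and let
$m\in(0,1)$ be a maximum point. Reflecting $k$ replaces $\phi(x)$ by $-\phi(1-x)$, so
we may assume $\phi(m)\ge0$. Normalize $v$ so that $w(m)=m$. By concavity, $w\ge x$ on
$[0,m]$, $w\le x$ on $[m,1]$, and $w'(m)\le1$. Put
\[
Q=\int_0^mx\,\xi'\,dx\in(0,m],\qquad f(x)=(1-x)\,(-w''(x))\ge0.
\]

On $(0,m)$ we have $\xi'\ge0$, and $\phi$ is concave there, hence non-negative. Also
\[
\int_0^m\xi'\,(ww'-x)\,dx=\frac12\int_{(0,m)}(w^2-x^2)\,d(-\xi')\ge0.
\]
So this interval contributes at least $Q$ to the right-hand side of \eqref{e:J}.

On $(m,1)$ we have $\xi'\le0$, and so $\phi\le(1-x)Q$ by \eqref{e:phi}. Also
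\[
\int_m^1\xi'ww'=-\frac12\,\xi'(m^+)\,m^2+\frac12\int_{(m,1)}w^2\,d(-\xi')
\ge\frac12\int_m^1(\xi'w)^2.
\]
Adding the two contributions and completing the square,
\begin{equation}\label{e:Jlow}
J\ge Q+\int_m^1\Bigl(\frac12(\xi'w)^2-Q\,|\xi'w|\,f\Bigr)
\ge Q-\frac{Q^2}2\int_m^1f^2\ge Q\Bigl(1-\frac m2\int_m^1f^2\Bigr).
\end{equation}

\emph{Step 3: the estimate of $f$.} First,
\[
\int_m^1f=w(m)+(1-m)\,w'(m)\le1.
\]
Next, let $\kappa=\sqrt{\sigma/k(m)}$, and let $b$ be the maximum point of $w$. We have
$-w''\ge\kappa^2w$. Testing this on $(0,b)$ against $\sin(\pi x/(2b))$ gives
$\kappa b\le\pi/2$. Likewise $\kappa(1-b)\le\pi/2$, and so $\kappa\le\pi$.

On $[m,1]$ we have $w\le w(m)=m$ if $b\le m$, and $w\le w(b)\le b$ if $b>m$. On the
same interval $k(x)\ge k(m)(1-x)/(1-m)$, so that $f\le\kappa^2(1-m)\,w$. Therefore
\[
mf\le\kappa^2\,m(1-m)\max\{m,b\}\le\pi^2\,m(1-m)\max\{m,\tfrac12\}
\le\frac{4\pi^2}{27}<2\qquad\text{on }(m,1).
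\]
Thus $m\int_m^1f^2<2$, and \eqref{e:Jlow} gives $J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
For $h\equiv1$ the two eigenvalues coincide, so let $h\in\prof_1$ be non-constant. For
$t\in[0,1]$ define
\[
H_t(x)=\frac{\int_0^xh^t}{\int h^t},\qquad k_t=(h\,H_t')\circ H_t^{-1}.
\]
Since $k_t'\circ H_t=(1+t)h'$, each $k_t$ is a non-constant element of $\prof$.
Moreover $k_0=h$ and $k_1=\G(h)$. For $u=v\circ H_t$ we have
$\int k_t(v')^2=\int h(u')^2$ and
\[
\Var(v)=V_t(u):=\int u^2H_t'-\Bigl(\int u\,H_t'\Bigr)^2
=\iint\Gamma\bigl(H_t(x),H_t(y)\bigr)\,u'(x)\,u'(y)\,dx\,dy.
\]
So, by Lemma~\ref{l:eig},
\[
\Lambda(t):=\frac1{\sigma_1(k_t)}
=\max\Bigl\{V_t(u): u\text{ absolutely continuous},\ \int h\,(u')^2=1\Bigr\}.
\]

The function $\Lambda$ is continuous. Indeed,
$|\Lambda(s)-\Lambda(t)|\le\|A_s-A_t\|_{L^2((0,1)^2)}$, where
\[
A_t(x,y)=\frac{\Gamma\bigl(H_t(x),H_t(y)\bigr)}{\sqrt{h(x)h(y)}}.
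\]
As $H_t'\in\prof_1$, \eqref{e:max} gives $H_t'\le2$. Hence $0\le A_t\le4A_0\le4/c$,
and dominated convergence applies.

Fix $t\in(0,1]$. Let $v$ be an increasing eigenfunction of $k_t$, scaled so that
$u=v\circ H_t$ attains $\Lambda(t)$. We have $\int uH_t'=0$, and
$(\log k_t)\circ H_t$ differs from $(1+t)\log h$ by a constant. Therefore
\[
\frac{d}{ds}V_s(u)\Big|_{s=t}
=\int u^2\Bigl(\log h-\int H_t'\log h\Bigr)H_t'
=\frac1{1+t}\int v^2\Bigl(\log k_t-\int\log k_t\Bigr)<0
\]
by Proposition~\ref{p:cov}. Thus $\Lambda(s)\ge V_s(u)>\Lambda(t)$ for $s<t$ close to
$t$. It follows that $\Lambda$ attains its maximum over $[0,1]$ only at $t=0$. In
particular $\Lambda(1)<\Lambda(0)$, that is,
$\sigma_1(h)<\sigma_1(\G(h))=\mu_1(h)$.
\end{proof}

\end{document}
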